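\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FV}{FV}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ed}{end}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Higher-order filling functions depend on the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We construct a group in which the filling functions $\FV^{\Sigma_g}$
  of the closed orientable surfaces are pairwise inequivalent.  For each
  $1\le g\le\infty$, we also obtain a group in which surfaces of genus
  less than $g$ have polynomial fillings, while $\FV^{\Sigma_g}$
  (or $\FV^3$, if $g=\infty$) is not subrecursive.
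\end{abstract}
\maketitle

Higher-order filling functions of a group bound the volume needed to
fill a sphere, a manifold or a cycle in terms of its own volume.  For
boundaries of dimension $k\ge 3$, the choice among these makes no
difference, because the Hurewicz theorem turns any $k$-cycle into a
sphere of the same volume \cite{BBFS,Groft,ABDY}.  In dimension $2$, the
closed orientable surfaces $\Sigma_g$ give a chain of functions
$$\delta^2=\FV^{\Sigma_0}\le \FV^{\Sigma_1}\le \FV^{\Sigma_2}\le\dots\le \FV^3.$$
Papasoglu \cite{Papasoglu} proved that the first of these is always
subrecursive.  Young \cite{Young} showed that the second need not be,
by considering products of loops in a group $G\times G$, and he asked
for groups in which a surface of higher genus is harder to fill than a
torus.  Groft \cite{Groft} likewise noted that no group was known to
separate two positive genera, or to separate a positive genus from
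$\FV^3$.  To our knowledge, these problems have remained open.  In this
note we show that all of the separations occur, even in a single group.
We also show that the first function in the chain that fails to be
subrecursive can be any one after $\delta^2$, including $\FV^3$, and
that all the earlier ones can be polynomially bounded.  Both facts
follow from a realization theorem in which the difficulty of filling is
prescribed one genus at a time.

We use the filling functions of \cite{BBFS,Young}, with integer
coefficients throughout.
\begin{dfn}[Filling functions]
  Let $X$ be a contractible CW-complex.  A map
  $\alpha:\Sigma_g\to X^{(2)}$ is {\em admissible} if the preimage of
  the open $2$-cells is a disjoint union of open discs, each sent
  homeomorphically onto a cell.  The number of discs is $\vol\alpha$,
  and the cellular cycle carried by $\alpha$ is $\hat\alpha$.  For a
  $2$-cycle $\zeta$, let $\FV(\zeta)$ be the least norm $\|\beta\|_1$ of
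  a $3$-chain with $\partial\beta=\zeta$.  Set
  $$\FV^{\Sigma_g}_X(n)=\sup_{\vol\alpha\le n}\FV(\hat\alpha),\qquad
  \FV^3_X(n)=\sup_{\|\zeta\|_1\le n}\FV(\zeta).$$
\end{dfn}
Write $f\preceq f'$ if $f(n)\le Kf'(Kn+K)+Kn+K$ for some $K$, and
$f\sim f'$ if $f\preceq f'\preceq f$.  A group $\Gamma$ is of {\em type
  F} if it has a finite $K(\Gamma,1)$.  Its filling functions are those
of the universal cover of this complex, and they are well defined up to
$\sim$ \cite{Groft,Young}.  Pinching off a handle shows that
$\FV^{\Sigma_g}\le\FV^{\Sigma_{g+1}}$.  Gluing cells along cancelling
edges and tubing the components together shows that every $2$-cycle
$\zeta$ is $\hat\alpha$ for an admissible map of some $\Sigma_g$ with
$\vol\alpha=\|\zeta\|_1$.  We therefore write $\FV^{\Sigma_\infty}$ for
$\FV^3$.  Given an oracle $O\subset\N$, we call a function {\em
  $O$-subrecursive} if it is bounded above by an $O$-recursive function.

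\begin{thm}\label{thm:main}
  Let $W\subset\{1,2,\dots\}\times\N$ be recursively enumerable, and let
  $W_g=\{m\mid (g,m)\in W\}$.  There is a group $\Gamma$ of type F such
  that, for every $0\le g<\infty$ and every oracle $O$:
  \begin{enumerate}
  \item $\FV^{\Sigma_g}_\Gamma$ is $O$-subrecursive if and only if
    $W_1,\dots,W_g$ are all $O$-recursive;
  \item $\FV^{\Sigma_g}_\Gamma(n)\preceq n^{20}$ if $W_1,\dots,W_g$ are
    all finite;
  \item $\FV^3_\Gamma$ is $O$-subrecursive if and only if $W$ is
    $O$-recursive.
  \end{enumerate}
\end{thm}

If $G$ is an amalgamated product, then $G\times G$ is the fundamental
group of a square of groups.  The main idea is to replace the square by
a hexagon.  Negative curvature then reduces a surface of genus $g$ to
trivalent graphs with at most $2g-2$ vertices.  We will use a register
machine to arrange that the graphs that are hard to fill have a
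prescribed number of vertices.  Below, $K$ is a positive integer that
depends only on the groups being discussed and may change from line to
line.  Any further dependence is shown by a subscript.

We begin with the geometry.  Let $C$ be a finitely generated free group,
let $r\in\{2,3\}$, and let $J_1,\dots,J_{2r}$ be right-angled Artin
groups, each containing a copy of $C$.  Number the sides of a regular
Euclidean $2r$-gon $\Pi$ cyclically.  Assign the group
$\Gamma_0=C\times C$ to the face, and assign to side $i$ the group
$$\Gamma_i=J_i\times C\quad(i\text{ odd}),\qquad
\Gamma_i=C\times J_i\quad(i\text{ even}).$$
To the corner between an odd side $i$ and an even side $i'$, assign
$J_i\times J_{i'}$.  Let $\Gamma$ be the direct limit of this polygon of
groups.  The links of the corners are complete bipartite graphs, so they
have no cycles of fewer than four edges.  Thus the polygon of groups is
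nonpositively curved.  By \cite[II.12.28]{BH}, the local groups embed in
$\Gamma$, and $\Gamma$ acts on a CAT(0) polygonal complex $\cP$ with
strict fundamental domain $\Pi$.  Let $G$ be the amalgam over $C$ of the
$J_i$ with $i$ odd, and let $G'$ be that of the $J_i$ with $i$ even.
The inclusions of the local groups define a homomorphism
$$\psi=(\psi_1,\psi_2):\Gamma\to G\times G'.$$

Realize each inclusion $C\to J_i$ by a map from a rose to the Salvetti
complex of $J_i$ that sends edges to edge loops.  Products of these maps
make the Salvetti complexes of the local groups into a commutative
diagram.  Let $X\to\cP$ be the corresponding complex of spaces.  Over
each open cell of $\cP$, it is the product of that cell with the
universal cover of the Salvetti complex of its stabilizer.  We call
these covers the {\em face}, {\em edge} and {\em vertex spaces}.  They
are contractible and so is $\cP$, so $X$ is contractible.  The action of
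$\Gamma$ on $X$ is free and cocompact, so $\Gamma$ is of type F.

The vertices of the face spaces correspond to the elements of $\Gamma$,
with one face space for each coset of $\Gamma_0$.  A $2$-cell of $X$ is
either a {\em polygon} (a vertex of a face space times a face), a {\em
  rectangle} (an edge of an edge space times a side), or a square in a
vertex space.  The polygons in a $2$-cycle $\zeta$ form a $0$-chain
$\zeta_2$ in the disjoint union of the face spaces.  Define the {\em
  transport cost} $\Tr(\zeta)$ to be the least norm of a $1$-chain in
the face spaces with boundary $\zeta_2$.

The next lemma fills a cycle one stratum at a time.  Sauer and Weis
\cite{SW} prove general combination theorems of this kind for
polynomially distorted stabilizers; in our case the distortion is the
source of the difficulty, and it is measured by $\Tr$.
\begin{lemma}\label{lem:transport}
  For every $2$-cycle $\zeta$ in $X$,
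  $$\Tr(\zeta)\le\FV(\zeta)\le K(\|\zeta\|_1+\Tr(\zeta))^4.$$
\end{lemma}
\begin{proof}
  If $\partial\beta=\zeta$, then the part of $\beta$ over the open faces
  of $\cP$ is a $1$-chain in the face spaces with boundary $\zeta_2$.
  This gives the first inequality.

  In a finite-dimensional CAT(0) cube complex, a cycle of positive
  dimension and norm $n$ has a filling of norm at most $Kn^2$.  Indeed,
  we may assume that its support is connected, so that its convex hull
  has at most $Kn$ hyperplanes.  Collapsing a minimal halfspace of the
  hull removes one hyperplane, does not increase the norm of the cycle,
  and sweeps out at most $n$ cells.

  Now take a $1$-chain realizing $\Tr(\zeta)$, regard it as a $3$-chain
  in $X$, and subtract its boundary from $\zeta$.  The result has no
  polygons and has norm at most $K(\|\zeta\|_1+\Tr(\zeta))$.  Its
  rectangles form $1$-cycles in the edge spaces.  Fill these and
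  subtract boundaries again.  What remains is a sum of $2$-cycles in the
  vertex spaces, which we fill in turn.  Each of the last two steps at
  worst squares the norm, up to a constant.
\end{proof}

We will estimate transport costs by means of graphs in $G$.
\begin{dfn}[Networks]
  A {\em network} is a finite set $Q$ whose elements carry signs,
  together with a sign-reversing involution $\iota_i$ for each odd $i$
  and a map $\gamma:Q\to G$ such that
  $\gamma(x)^{-1}\gamma(\iota_ix)\in J_i$ for all $x$ and $i$.  Its {\em
    length} is the sum of the word lengths
  $|\gamma(x)^{-1}\gamma(\iota_ix)|_{J_i}$ over odd $i$ and positive
  $x$.  It is {\em connected} if the involutions generate a transitive
  group.  It is {\em $L$-balanced} if $Q$ can be divided into pairs
  $\{x,y\}$ of opposite signs such that $\gamma(x)^{-1}\gamma(y)$ lies
  in $C$ and has length at most $L$ in $C$.
\end{dfn}

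\begin{lemma}\label{lem:upper}
  Let $\alpha:\Sigma_g\to X$ be admissible, with $\vol\alpha\le n$.  If
  $g=0$, then $\Tr(\hat\alpha)\le 2n^2$.  In general, let $k=n$; if
  $r=3$ and $g\ge1$, we may instead let $k=g-1$.  If every network with
  at most $2k$ elements and length at most $Kn^2$ is $L$-balanced, then
  $\Tr(\hat\alpha)\le n(L+2n)$.
\end{lemma}
\begin{proof}
  Join the center of $\Pi$ to the midpoints of its sides, and pull this
  star back along $\Sigma_g\to X\to\Pi$.  After a homotopy that changes
  neither $\hat\alpha$ nor $\vol\alpha$, we may assume that $\alpha$ is
  transverse to the midpoints of the $1$-cells.  The preimage of the
  star then consists of some closed curves, which we discard, and a
  graph $\Theta\subset\Sigma_g$.  This graph has a vertex $x$ for each
  disc that maps to a polygon.  The vertex has a position
  $\gamma(x)\in\Gamma$, and a sign that records the orientation of the
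  disc.  Its $2r$ edges have colors $1,\dots,2r$, which appear in this
  cyclic order if $x$ is positive and in the reverse order if $x$ is
  negative.  An edge of color $i$ is cooriented by side $i$ of $\Pi$, so
  it joins vertices $x$ and $y$ of opposite signs.  It runs through a
  chain of rectangles, which spells out its {\em label}
  $\gamma(x)^{-1}\gamma(y)\in\Gamma_i$.  The labels have total length at
  most $n$.

  Divide the vertices into {\em odd classes}, the components of the
  subgraph of odd-colored edges, and similarly into {\em even classes}.
  These classes will stay fixed while we modify $\Theta$.  If $x$ and
  $y$ are in the same odd class, then $\psi_2(\gamma(x)^{-1}\gamma(y))$
  lies in $C$ and has length at most $n$ there.  The same holds for even
  classes and $\psi_1$.  Call an edge {\em removable} if its ends $x,y$
  share both their odd class and their even class.  Since
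  $\psi$ is injective on each $\Gamma_i$, the label of such an edge lies
  in $\Gamma_0$ and has length at most $2n$ there.

  Given a removable edge from $x$ to $y$, contract it to a small disc.
  The other edges at $x$ and $y$ enter this disc in mirror-image order,
  so we can delete $x$ and $y$ and join the ends of equal color by
  disjoint arcs.  Discard any closed curves.  The new graph is again
  embedded in $\Sigma_g$, with the same cyclic orders.  An edge of color
  $i$ still joins vertices of opposite signs, has its label in
  $\Gamma_i$, and has both ends in one class of the parity of $i$.
  Repeat until no edge is removable.  In each color, an original label
  or the label of a deleted pair is used at most once as a factor of a
  final label.  The final labels thus have total length at most $Kn^2$.

  Consider a component of the final graph, with $N$ vertices and $rN$
  edges.  Each boundary circle of its regular neighborhood alternates
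  between two consecutive colors.  A circle with only two edges would
  make those edges removable, so each has at least four, and there are
  at most $rN/2$ circles.  The neighborhood has genus at most $g$, so
  $$2-2g\le N-rN+\frac{rN}{2}=\Bigl(1-\frac r2\Bigr)N.$$
  If $g=0$, the final graph is therefore empty.  If $r=3$, then
  $N\le4(g-1)$.

  Let $Q$ be the vertex set of a component of the odd-colored part of
  the final graph.  It lies in one odd class.  No edge is removable, so
  the edges of color $2$ match $Q$ with a disjoint set of vertices in
  the same component of the final graph.  Hence $|Q|\le N/2$, and in all
  cases $|Q|\le2k$.  Composing with $\psi$ shows that the subgroup
  generated by the $\Gamma_i$ with $i$ odd is $G\times C$.  After a
  translation, $\gamma(Q)$ lies in this subgroup, and its first
  coordinates make $Q$ a network of length at most $Kn^2$.  Its second
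  coordinates are within $n$ of each other in $C$.  So $Q$ divides into
  pairs of opposite signs, each lying in a single face space at distance
  at most $L+n$.  These pairs and the deleted pairs account for all the
  polygons of $\alpha$, which gives the bounds.
\end{proof}

In the other direction, a network gives rise to a surface.  When $r=2$,
this is Young's product of two loops \cite{Young}.
\begin{lemma}\label{lem:lower}
  Let $Q$ be a connected network with $2k$ elements and length at most
  $n$, such that the $\gamma(x)$ lie in $C$ and are pairwise at distance
  at least $L\ge1$ in $C$.  Suppose that $c\in C$ satisfies $|c|_C\ge L$
  and $|c|_{J_i}\le n$ for all even $i$.  Then, for $g=1+(r-2)k$, there
  is an admissible map $\alpha:\Sigma_g\to X$ with $\vol\alpha\le Kkn^2$
  and $\FV(\hat\alpha)\ge L$.
\end{lemma}
\begin{proof}
  For each $(x,y)\in Q\times\{1,c\}$, take the polygon at
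  $(\gamma(x),y)\in\Gamma_0$.  Orient it by the sign of $x$ if $y=1$ and
  by the opposite sign if $y=c$.  For odd $i$, choose a shortest path in
  $J_i$ between $\gamma(x)$ and $\gamma(\iota_ix)$ for each orbit of
  $\iota_i$.  Use it, for both values of $y$, to join the $i$th sides of
  $(x,y)$ and $(\iota_ix,y)$ by a strip of rectangles.  For even $i$,
  use one shortest path from $1$ to $c$ in $J_i$ to join the $i$th sides
  of $(x,1)$ and $(x,c)$ for every $x$.  Each boundary circle of the
  resulting surface bounds a product of two of the chosen paths in a
  vertex space, and we cap it off with that product.

  The closed surface is connected and oriented.  It consists of $4k$
  polygons, $4kr$ strips and $2kr$ caps, so its Euler characteristic is
  $2k(2-r)$ and its volume is at most $Kkn^2$.  Its polygons are
  pairwise at distance at least $L$ in their face space.  Thus
  $\Tr(\hat\alpha)\ge L$, and Lemma~\ref{lem:transport} applies.
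\end{proof}

We next construct the groups $C$ and $J_i$.  The simulation of a machine
by HNN extensions follows the modular machines of Aanderaa and Cohen
\cite{AC} and the $S$-machines of Sapir, Birget and Rips \cite{SBR}.
Recording a computation and then undoing it is Bennett's device
\cite{Bennett}.  Kazachkov \cite{Kazachkov} has recently found free
subgroups of right-angled Artin groups with unsolvable membership
problem.  We need three embeddings of one free group, together with
control of the relations among the elements that they distort, so we
give the construction in full.

Fix a recursively enumerable set $W'\subset\{1,2,\dots\}\times\N$.
Choose a register machine \cite{Minsky} with at least three registers,
which behaves as follows when its first two registers hold $k$ and $m$.
It first checks that the other registers are zero, and runs forever if
they are not.  It then halts if and only if $(k,m)\in W'$, and in that
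case it executes one distinguished instruction exactly $k$ times.
Store the registers as the exponents of the first few primes in a single
integer, and let $P$ be the product of these primes.  A step at a
non-halting instruction $s$ then has the form
$$(s,Px+i)\mapsto(s',\lambda x+\mu),\qquad 0\le i<P,$$
where $s'$ and the integers $\lambda\ne0$ and $\mu$ depend only on $s$
and $i$.  This makes sense for all $x\in\Z$.  Let $s_0$ be the initial
instruction, and call $d\in\Z$ {\em accepted} if the run from $(s_0,d)$
halts.  The input $0$ fails the initial check, so the accepted integers
are those of the form $2^k3^md'$, with $(k,m)\in W'$ and $d'$ prime to
$P$.  For such a $d$, put $\kappa(d)=k$.

Introduce a new state $s^i$ for each pair $s,i$ as above.  Let $\cG$ be
the graph whose vertices are the triples (state, $a_1$, $a_2$) with
$a_1,a_2\in\Z$, and whose labelled edges are given by the following
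finite set $E_0$ of rules:
\begin{align*}
  (s,a_1,a_2)&\to(s,a_1-P,a_2+1), & (s,i,a_2)&\to(s^i,0,a_2),\\
  (s^i,a_1,a_2)&\to(s^i,a_1+\lambda,a_2-1), & (s^i,a_1,0)&\to(s',a_1+\mu,0).
\end{align*}
Call the rules of the last kind {\em marked} when $s$ is the
distinguished instruction.  A vertex is {\em halting} if its state is
the halting instruction.

\begin{lemma}\label{lem:counter}
  The component of $(s_0,d,0)$ in $\cG$ contains a halting vertex if and
  only if $d$ is accepted.  In that case it is a tree with exactly one
  halting vertex.  The word $\pi_d$ that labels the reduced path from
  $(s_0,d,0)$ to this vertex has exponent sum $\kappa(d)$ in the marked
  rules.  If $d=2^k3^md'$ as above, then $|\pi_d|$ is at least the
  running time on $(k,m)$ and at most $K_{k,m}|d|$.
\end{lemma}
\begin{proof}
  The rules in the left column divide the non-halting vertices into
  bi-infinite lines.  Exactly one edge from the right column leaves each
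  line, and no edge leaves a halting vertex.  After the lines are
  collapsed, every vertex thus has at most one outgoing edge.  In such a
  graph, a component containing a sink is a tree directed toward that
  sink.  Following the outgoing edges from $(s,Px+i,0)$ leads to
  $(s^i,0,x)$ and then to $(s',\lambda x+\mu,0)$, in $2|x|+2$ edges.  So
  the directed path simulates the machine.  The integers in the run from
  $d$ are $d'$ times those in the run from $2^k3^m$, which gives the
  upper bound.
\end{proof}

Let $T_k(n)$ be the largest $|\pi_d|$ over accepted $d$ with $|d|\le n$
and $\kappa(d)\le k$, or $0$ if there is no such $d$.  The function
$T_k$ can be computed from $W'_1,\dots,W'_k$, uniformly in $k$.  If
these sets are finite, then $T_k(n)\le K_kn$.

We now add an input stage, a tape that records the history, and a
second copy of $\cG$ in which the tape can be erased.  Take a further
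state $o$ and a barred copy of each state of $\cG$.  Number all the
states by integers, with $o$ numbered $0$.  Let
$$V=\Z^4\times F(\{z,w,\xi\}\cup E_0),$$
where $F(\cdot)$ denotes a free group, and write its elements as
$(s,a_1,a_2,a_3,\tau)$.  We call $\tau$ the {\em tape}.  We define four
graphs with vertex set $V$, one for each of the following {\em tests} on
an integer $j$ and an accepted $d$.
$$\begin{array}{l|cccc}
  \text{test} & \mathsf{all} & \mathsf{none} & \mathsf{first} & \mathsf{last}\\ \hline
  j\text{ passes} & \text{always} & \text{never} & \text{if }j=0 & \text{if }j=\kappa(d)\\
  (\epsilon_1,\epsilon_2,\epsilon_3) & (0,0,0) & (0,0,1) & (1,0,0) & (1,-1,0)
\end{array}$$
Thus $j$ passes exactly when
$\epsilon_1j+\epsilon_2\kappa(d)=\epsilon_3$.  The edges are given by
the following set of rules $E=\{z,w,\xi,h\}\cup E_0\cup\bar E_0$.
\begin{itemize}
\item $z$ applies in state $o$ when $a_1=0$, and adds $\epsilon_1$ to
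  $a_3$.
\item $w$ applies in state $o$, and adds $1$ to $a_1$.
\item $\xi$ applies in state $o$ when $\tau\in\langle z,w\rangle$, and
  changes the state to $s_0$.
\item $e\in E_0$ acts on $(s,a_1,a_2)$ as in $\cG$, and adds
  $\epsilon_2$ to $a_3$ if it is marked.
\item $\bar e\in\bar E_0$ acts on $(s,a_1,a_2)$ as $e$ does, but on the
  barred states.
\item $h$ applies in the halting state when $a_3=\epsilon_3$, and
  changes the state to its barred copy.
\end{itemize}
In addition, each of $z,w,\xi,e$ multiplies the tape on the right by its
own name, and $\bar e$ multiplies it on the right by $e$.  For every
rule $e\in E$, there are elements $e^-,e^+\in V$ and a subgroup $H_e$,
generated by some of the standard generators of $V$, such that the edges
labelled $e$ run from $xe^-$ to $xe^+$ for $x\in H_e$.

Let $R=F(E)$.  A reduced word $\rho\in R$ is {\em valid} for a given
test if it labels a path starting at the identity of $V$.  We denote the
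endpoint of this path by $\ed(\rho)$.

\begin{lemma}\label{lem:valid}
  The valid words are the following.
  \begin{enumerate}
  \item[(I)] Prefixes of words $z^jw^d\xi\pi$, where $\pi$ labels a
    reduced path in $\cG$ from $(s_0,d,0)$.  The final tape is the word
    itself.
  \item[(II)] Words $z^jw^d\xi\pi_dh\bar\pi$, where $d$ is accepted, $j$
    passes the test, and $\pi$ labels a reduced path in $\cG$ from the
    end of $\pi_d$.  The final tape is $z^jw^d\xi\pi_d\pi$.
  \end{enumerate}
  Distinct valid words have distinct endpoints.
\end{lemma}
\begin{proof}
  In state $o$, a reduced path reads $z^j$ and then $w^d$, since
  $z^{\pm1}$ does not apply when $a_1\ne0$.  It can leave this state
  only by $\xi$.  It cannot return, because $\xi^{-1}$ requires a tape
  in $\langle z,w\rangle\xi$.  By Lemma~\ref{lem:counter}, it can use
  $h$ only after reading $\pi_d$, and at that point
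  $a_3=\epsilon_1j+\epsilon_2\kappa(d)$.  By the same lemma, it cannot
  then leave the barred halting state and come back.  This gives the
  list.  The state of the endpoint determines the type of the word, and
  the tape then determines the word.
\end{proof}

For each test $l$, form the right-angled Artin group
$$B_l=\langle V,\ \hat e\ (e\in E)\mid [\hat e,H_e]=1\rangle,$$
and map $R$ to it by $e\mapsto(e^-)^{-1}\hat e\,e^+$.  Killing $V$
retracts $B_l$ onto the free group on the $\hat e$.  Hence the diagonal
map from $R$ to $B=\prod_lB_l$ is injective, and $|\rho|_R\le|\rho|_B$.
Let $S_l\subset B$ be the subgroup generated by the letters $\hat e$ of
$B_l$ and by the other three factors.  For a word that is valid for $l$,
we regard $\ed(\rho)$ as an element of $B_l$.

\begin{lemma}\label{lem:cosets}
  If $\rho$ is valid for $l$, then $S_l\rho=S_l\ed(\rho)$.  Conversely,
  suppose that $\rho\in R$ and $S_l\rho=S_lb$, where $|b|_B\le n$.
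  Write $\rho=\rho_0\rho_1$, where $\rho_0$ is the longest prefix that
  is valid for $l$.  Then $|\rho_1|\le n$ and $|\ed(\rho_0)|_V\le Kn$.
  The map $\rho\mapsto S_l\rho$ is injective on $R$.
\end{lemma}
\begin{proof}
  We may work in $B_l$.  If $x\in H_e$, then
  $xe^-\cdot(e^-)^{-1}\hat e\,e^+=\hat e\cdot xe^+$, and the first claim
  follows by induction.  For the second, write
  $b=\theta\,\ed(\rho_0)\,\rho_1$, where $\theta$ is a reduced word in
  the $\hat e$.  View $B_l$ as a multiple HNN extension of $V$.  There
  is no pinch within $\theta$ or $\rho_1$, since these words are
  reduced.  There is none between them, since the first letter of
  $\rho_1$ does not apply at $\ed(\rho_0)$.  By Britton's lemma,
  $|\theta|+|\rho_1|\le n$.  So $\ed(\rho_0)=\theta^{-1}b\rho_1^{-1}$
  has length at most $Kn$ in $B_l$, and hence in its retract $V$.
  Finally, the case $n=0$ shows that an element of $R\cap S_l$ is a
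  valid word ending at the identity.  It is trivial by
  Lemma~\ref{lem:valid}.
\end{proof}

Write $x^y=y^{-1}xy$.  Let $C=R*F(p,q,u,v)$, and let $U$ be the kernel
of its retraction to $R$.  Then $U$ is free on the {\em points}
$y^\rho$, where $y\in\{p,q,u,v\}$ and $\rho\in R$.  For each {\em color}
$i\in\{0,+,-\}$, the table below lists a set $Y_i$ with $C=R*F(Y_i)$,
and assigns a test $l(\omega)$ to each $\omega\in Y_i$.
$$\begin{array}{c|llll}
  Y_0 & p^{-1}q\ \ (\mathsf{all}) & u^{-1}v\ \ (\mathsf{first}) & p\ \ (\mathsf{none}) & u\ \ (\mathsf{none})\\
  Y_+ & p^{-1}q^z\ \ (\mathsf{all}) & u^{-1}q^z\ \ (\mathsf{first}) & q\ \ (\mathsf{last}) & v\ \ (\mathsf{first})\\
  Y_- & q^{-1}p^z\ \ (\mathsf{all}) & v^{-1}p^z\ \ (\mathsf{first}) & p\ \ (\mathsf{last}) & u\ \ (\mathsf{first})
\end{array}$$
Define the right-angled Artin group
$$A_i=\langle B,\ t_\omega\ (\omega\in Y_i)\mid[t_\omega,S_{l(\omega)}]=1\rangle,$$
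and extend $R\to B$ to a map $C\to A_i$ by $\omega\mapsto t_\omega$.
The kernel of the retraction $A_i\to B$ is free on the conjugates
$t_\omega^b$, one for each $\omega$ and each coset $S_{l(\omega)}b$.  By
Lemma~\ref{lem:cosets}, the basis $\{\omega^\rho\}$ of $U$ maps
injectively into this basis.  So $C$ embeds in $A_i$.

To keep the degrees of our polynomials independent of the genus, we use
a variant of word length.  For $a\in A_i$, let $\|a\|_{A_i}$ be the
least $n$ such that $a$ is a product of at most $n$ elements
$(t_\omega^b)^{\pm1}$ with $|b|_B\le n$, followed by an element of $B$
of length at most $n$.  Define $\|c\|_C$ in the same way, using
$p,q,u,v$ and $R$.  In either group,
$$\|aa'\|\le\|a\|+\|a'\|,\qquad\|a^{-1}\|\le2\|a\|,\qquad
\|a\|\le|a|\le4\|a\|^2,$$
and $\|c\|_{A_i}\le K\|c\|_C$ for $c\in C$.

Every $\rho\in R$ can be written uniquely as $z^j\sigma$, where $\sigma$
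does not begin with $z^{\pm1}$.  We call $\sigma$ the {\em column} of
$\rho$ and of the points $y^\rho$.

\begin{lemma}\label{lem:short}
  Let $k,n\ge1$ and $L=K(n+T_k(Kn))$.  If $c\in C$ and
  $\|c\|_{A_i}\le n$, then $c$ is a product of at most $n$ factors
  $(\omega^{z^j\sigma})^{\pm1}$ with $\omega\in Y_i$, followed by an
  element of $R$ of length at most $n$.  In each factor, $|j|\le L$, and
  either
  \begin{enumerate}
  \item $|\sigma|\le L$, or
  \item $\sigma$ begins with $w^d\xi$, where $d$ is accepted,
    $\kappa(d)>k$, and $j$ passes the test $l(\omega)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take an expression realizing $\|c\|_{A_i}$.  Its last factor is the
  image of $c$ in $R$.  Freely reducing the other factors leaves a word
  in the basis $\{\omega^\rho\}$ of $U$ in which each letter satisfies
  $S_{l(\omega)}\rho=S_{l(\omega)}b$ for some $b$ with $|b|_B\le n$.
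  Write $\rho=z^j\sigma=\rho_0\rho_1$ as in Lemma~\ref{lem:cosets}.  The
  tape of $\ed(\rho_0)$ begins with $z^j$ and has length at most $Kn$,
  so $|j|\le Kn$.  If $\rho_0$ has type (I), then $|\rho|\le Kn$.  If it
  has type (II), then $|d|\le Kn$ and $|\pi|\le|\pi_d|+Kn$, so
  $|\rho|\le2|\pi_d|+Kn$.  This gives (1) if $\kappa(d)\le k$, and
  otherwise (2) holds.
\end{proof}

The factors of the second kind are the edges of a graph.  Fix a column
$\sigma$ that begins with $w^d\xi$, where $d$ is accepted, and put
$\kappa=\kappa(d)$.  Write $y_j=y^{z^j\sigma}$.  Let $\Delta_\sigma$ be
the graph whose vertices are these points and the identity $*$, with the
following edges, where $j$ ranges over $\Z$:
$$\begin{array}{ll}
  \text{color }0: & (p_j,q_j),\ (u_0,v_0);\\
  \text{color }+: & (p_j,q_{j+1}),\ (u_0,q_1),\ (*,q_\kappa),\ (*,v_0);\\
  \text{color }-: & (q_j,p_{j+1}),\ (v_0,p_1),\ (*,p_\kappa),\ (*,u_0).
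\end{array}$$
An edge $(x,y)$ represents $x^{-1}y\in U$.  The edges of color $i$
represent exactly the elements $\omega^{z^j\sigma}$ for which
$\omega\in Y_i$ and $j$ passes $l(\omega)$.

The edges of colors $0$ and $+$ form a line, together with the path
$q_1,u_0,v_0,*,q_\kappa$.  They contain one embedded cycle, and it
changes color $2\kappa$ times.  The same is true of colors $0$ and $-$.
The edges of colors $+$ and $-$ form two lines, each of which is joined
to $*$ at index $1$ (through $u_0$ or $v_0$) and at index $\kappa$.
They contain two embedded cycles, and each changes color at least
$\kappa$ times.  These counts lead to the following lemma.

\begin{lemma}\label{lem:alternating}
  Let $i\ne i'$ be colors, and let $c_1\cdots c_\ell=1$ in $C$, where
  $\ell\ge2$ is even.  Suppose that $\|c_s\|_{A_i}\le n$ for odd $s$ and
  $\|c_s\|_{A_{i'}}\le n$ for even $s$.  Suppose also that $\ell\le k$,
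  or that $\ell\le2k$ and $\{i,i'\}=\{0,+\}$.  Then some $c_s$ satisfies
  $$\|c_s\|_C\le\Lambda_k(n):=K(kn+T_k(Kkn)).$$
\end{lemma}
\begin{proof}
  Let $\theta_s$ be the image of $c_1\cdots c_s$ in $R$, so that
  $|\theta_s|\le2kn$.  The elements
  $c'_s=\theta_{s-1}c_s\theta_s^{-1}$ lie in $U$ and have product $1$.
  Each has $\|c'_s\|\le n':=Kkn$ in the group of its color.  Let $L$ be
  given by Lemma~\ref{lem:short} for $k$ and $n'$.  Call a column
  $\sigma$ {\em hard} if $|\sigma|>L$ and $\sigma$ begins with $w^d\xi$
  for an accepted $d$ with $\kappa(d)>k$.  Form a graph $\Delta$ by
  taking the edges of colors $i$ and $i'$ in $\Delta_\sigma$ for all
  hard $\sigma$, with the vertices $*$ identified, and adding a {\em
    gray} edge from $*$ to each point of every other column.

  We claim that a nonempty reduced word in the oriented edges of
  $\Delta$ that represents $1\in U$ has a subword which is an embedded
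  cycle.  Cut the word into maximal subwords that are paths, and let the
  $t$th of these run from $x_t$ to $y_t$.  Then $y_t\ne x_{t+1}$.  If
  none of the paths is closed, then $x_1^{-1}y_1x_2^{-1}y_2\cdots$ is a
  nonempty reduced word in the free group on all the vertices, with $*$
  treated as a letter.  It lies in the subgroup with basis
  $\{*^{-1}x\mid x\ne*\}$, and setting $*=1$ maps this subgroup
  isomorphically onto $U$.  This is a contradiction.  So one of the
  paths is closed, and a shortest nonempty closed subpath of it is an
  embedded cycle.

  By Lemma~\ref{lem:short}, each $c'_s$ is represented by a reduced word
  of length at most $2n'$ in gray edges and edges of its own color.  The
  gray edges that occur lead to points $y^\rho$ with $|\rho|\le2L+1$.
  Suppose that each of these $\ell$ words contains a colored edge.
  Consecutive words have different colors, so only gray edges cancel
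  when we multiply them.  The reduced product is therefore nonempty, and
  its colored letters form $\ell$ monochromatic blocks.  By the claim,
  it contains an embedded cycle, which must lie in $\Delta_\sigma$ for a
  single hard $\sigma$.  This cycle meets more than $k$ blocks, and more
  than $2k$ if $\{i,i'\}=\{0,+\}$, contrary to the bound on $\ell$.  So
  one of the words is entirely gray.  For this $s$ we have
  $\|c'_s\|_C\le2L+1$, and the bound on
  $c_s=\theta_{s-1}^{-1}c'_s\theta_s$ follows.
\end{proof}

The {\em hexagon group} of $W'$ is the group $\Gamma$ with $r=3$,
$(J_1,J_3,J_5)=(A_0,A_+,A_-)$ and $J_2=J_4=J_6=A_0$.  The {\em square
  group} of $W'$ is the one with $r=2$ and all $J_i$ equal to $A_0$.

\begin{lemma}\label{lem:networks}
  In the hexagon group, every network with at most $2k$ elements and
  length at most $n$ is $\Phi_k(n)$-balanced, where $\Phi_k$ can be
  computed from $T_k$, uniformly in $k$.  If $T_k$ is linearly bounded,
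  then $\Phi_k(n)\le K_kn^2$.

  If $W'\subset\{1\}\times\N$, then every network of length at most $n$
  in the square group is $Kn(n+T_1(Kn))$-balanced.
\end{lemma}
\begin{proof}
  For the hexagon group, let $Q$ be a nonempty network with at most $2k$
  elements.  Suppose only that each label
  $\gamma(x)^{-1}\gamma(\iota_ix)$ has $\|\cdot\|_{J_i}\le n$.  We first
  show that some label lies in $C$ and has $\|\cdot\|_C\le\Lambda_k(n)$.

  The Bass--Serre tree of $G$ has a trivalent vertex for each coset of
  $C$, adjacent to the three cosets of the $A_i$ that contain it.
  Consider the subtree spanned by the vertices $\gamma(x)C$.  If it is a
  single vertex, then all labels lie in $C$.  An orbit of the
  involutions of colors $0$ and $+$ then gives a relation as in
  Lemma~\ref{lem:alternating}, with $\ell\le2k$.  Otherwise, the subtree
  has at least two leaves.  One of these is a coset of $C$ containing
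  $\gamma(x)$ for at least one and at most $k$ elements $x$.  This leaf
  has only one neighbor in the subtree, so the involutions of the other
  two colors preserve this set of elements.  One of their orbits gives a
  relation as in Lemma~\ref{lem:alternating}, with $\ell\le k$.  In both
  cases, that lemma provides the required label, say from $x$ to $y$.

  Pair $x$ with $y$ and delete them.  For each $i$ with
  $\iota_ix\ne y$, redefine $\iota_i$ to exchange $\iota_ix$ and
  $\iota_iy$.  The result is a smaller network, whose labels have
  $\|\cdot\|\le K(n+\Lambda_k(n))$.  After at most $k$ such steps, all
  elements are paired.  So if $n_0=n$ and
  $n_{t+1}=K(n_t+\Lambda_k(n_t))$, we can take
  $\Phi_k(n)=4\Lambda_k(n_k)^2$.  If $T_k$ is linearly bounded, then
  $\Lambda_k(n_k)$ is bounded by a linear function of $n$.

  For the square group, each component of a network traces a closed path
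  in the Bass--Serre tree of $G=A_0*_CA_0$.  An element $x$ corresponds
  to a crossing of the edge $\gamma(x)C$, in a direction given by its
  sign.  So the component can be divided into pairs of opposite signs
  with $c=\gamma(x)^{-1}\gamma(y)\in C$.  The folding map $G\to A_0$
  shows that $|c|_{A_0}\le n$.  Apply Lemma~\ref{lem:short} with $k=1$.
  Its second alternative cannot occur, so $|c|_C\le Kn(n+T_1(Kn))$.
\end{proof}

We can now prove the theorem.
\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\Gamma'$ be the square group of $\{1\}\times W_1$, let $\Gamma''$
  be the hexagon group of $\{(g-1,m)\mid(g,m)\in W,\ g\ge2\}$, and let
  $\Gamma=\Gamma'*\Gamma''$.  The wedge of the two finite aspherical
  complexes is a $K(\Gamma,1)$.  Its universal cover is a tree of copies
  of the two complexes $X$, and it retracts onto each copy.  An
  admissible surface retracts to admissible surfaces of the same genus,
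  whose volumes and cycles add up to the original ones.  Hence each
  filling function of $\Gamma$ is at least as large as those of the two
  factors.  Conversely, if it is bounded by a nondecreasing $f(n)$ in
  both factors, then it is bounded by $nf(n)$ in $\Gamma$, and a bound
  $K_gn^{20}$ passes to $\Gamma$ unchanged.  So we can treat the factors
  separately.

  For the upper bounds, we combine Lemmas~\ref{lem:transport},
  \ref{lem:upper} and~\ref{lem:networks}.  Spheres in either factor and
  tori in $\Gamma''$ have $\Tr\le2n^2$, and thus have fillings of norm
  at most $Kn^8$.  In $\Gamma'$, all $2$-cycles have
  $$\Tr\le Kn^3(n^2+T_1(Kn^2)).$$
  This bound can be computed from $W_1$, and it is at most $Kn^5$ if
  $W_1$ is finite.  In $\Gamma''$, surfaces of genus $g\ge2$ have
  $$\Tr\le n(\Phi_{g-1}(Kn^2)+2n).$$
  This bound can be computed from $W_2,\dots,W_g$, and it is at most
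  $K_gn^5$ if these sets are finite.  For arbitrary $2$-cycles in
  $\Gamma''$, the same bound holds with $\Phi_n$ in place of
  $\Phi_{g-1}$, and it can then be computed from $W$.  This proves (2)
  and the ``if'' parts of (1) and (3).

  For the lower bounds, let $(g,m)\in W$.  If $g=1$, work in $\Gamma'$
  and let $k=1$.  Otherwise, work in $\Gamma''$ and let $k=g-1$.  Put
  $d=2^k3^m$, and consider the column
  $$\sigma=w^d\xi\pi_dh\bar\pi_d^{-1}.$$
  If $0\le j\le k$ and $j$ passes $l(\omega)$, then $z^j\sigma$ is valid
  for $l(\omega)$, with final tape $z^jw^d\xi$.  Its endpoint
  $b\in V$ has length at most $Kd$.  By Lemma~\ref{lem:cosets},
  $\omega^{z^j\sigma}=t_\omega^b$, so this element has length at most
  $Kd$ in the group of its color.

  Let $(x_0,y_0)=(u_0,v_0)$, and let $(x_j,y_j)=(p_j,q_j)$ for $0<j<k$.
  Give the $x_j$ positive signs and the $y_j$ negative signs, and read
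  their indices modulo $k$.  In $\Gamma''$, match $x_j$ with $y_j$,
  $y_{j+1}$ and $y_{j-1}$ in colors $0$, $+$ and $-$ respectively.  Each
  matched pair is joined in $\Delta_\sigma$ by a path of the right
  color, made of at most three of the short edges just described.  For
  instance, the path of color $+$ from $x_{k-1}$ to $y_0$ passes through
  $q_k$ and $*$.  In $\Gamma'$, let both involutions exchange $x_0$ and
  $y_0$.  In either case we obtain a connected network with $2k$
  elements and length at most $Kkd$.  Its elements are distinct points
  of the column $\sigma$, so they are pairwise at distance at least
  $|\sigma|\ge|\pi_d|$ in $C$.  Lemma~\ref{lem:lower}, with
  $c=u_0^{-1}v_0$, gives a surface of genus $g$ and volume at most
  $Kk^3d^2\le Kd^5$.  Therefore
  \begin{equation}\label{eq:lower}
    \FV^{\Sigma_g}_\Gamma(Kd^5)\ge|\pi_d|,
  \end{equation}
  where $K$ is independent of $g$ and $m$.

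  By Lemma~\ref{lem:counter}, the right side is at least the running
  time of the machine on $(k,m)$.  An upper bound for
  $\FV^{\Sigma_g}_\Gamma$ thus tells us how long to run the machine in
  order to decide whether $m\in W_g$.  Since the filling functions
  increase with the genus, such a bound decides each of $W_1,\dots,W_g$,
  and an upper bound for $\FV^3_\Gamma$ decides $W$.
\end{proof}

Papasoglu's theorem and monotonicity imply that the genera
$0\le g\le\infty$ for which $\FV^{\Sigma_g}$ is subrecursive form a
nonempty initial segment.  There is no other restriction on this set:
\begin{cor}\label{cor:threshold}
  For each $1\le g\le\infty$, there is a group of type F such that
  $\FV^{\Sigma_{g'}}(n)\preceq n^{20}$ for all $g'<g$, while
  $\FV^{\Sigma_g}$ is not subrecursive.
\end{cor}
\begin{proof}
  Let $H$ be a recursively enumerable set of positive integers that is
  not recursive.  Apply Theorem~\ref{thm:main} to $W=\{g\}\times H$ if
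  $g$ is finite, and to $W=H\times\{0\}$ if $g=\infty$.
\end{proof}
The case $g=1$ recovers Young's separation of spheres from tori, and
the case $g=2$ answers his question.  The case $g=\infty$ shows that
$\FV^3$ can fail to be subrecursive even when the surfaces of each fixed
genus satisfy a polynomial inequality of the same degree.

The Friedberg--Muchnik method gives a recursively enumerable set $W$ in
which no $W_g$ is recursive in the join of the others
\cite[\S VII.2]{Soare}.  Applying Theorem~\ref{thm:main} to this set,
with the oracles $W_1\oplus\dots\oplus W_{g-1}$, separates all genera at
once:
\begin{cor}\label{cor:all}
  There is a group of type F in which the functions $\FV^{\Sigma_g}$,
  $0\le g\le\infty$, are pairwise inequivalent.  In fact, if $g'<g$,
  there is no nondecreasing recursive function $f$ such that
  $\FV^{\Sigma_g}\le f\circ\FV^{\Sigma_{g'}}\circ f$.
\end{cor}

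These results also apply to homotopical fillings.  If $M$ is a compact
connected orientable $3$-manifold with boundary $\Sigma_g$, then the
function $\delta^M$ of \cite{BBFS} is equivalent to $\FV^{\Sigma_g}$, by
the Hurewicz theorem \cite[Lemma 1]{Groft}.  So in the group of
Corollary~\ref{cor:all}, the growth of $\delta^M$ determines the genus
of $\partial M$.

There are also examples in which all the filling functions are
subrecursive.  Let $g\ge1$ be finite, and let $f$ be a nondecreasing
recursive function.  Take $W=\{g\}\times\N$, and choose a machine that
takes at least $f(d^6)$ steps on the input with code $d=2^k3^m$.  Then
$\FV^3$ is subrecursive and $\FV^{\Sigma_{g-1}}(n)\preceq n^{20}$, while
\eqref{eq:lower} gives $\FV^{\Sigma_g}(n)\ge f(n)$ for all large $n$.

We have not tried to optimize the exponent $20$.  The vertex groups in
our construction contain free abelian subgroups of high rank, and we do
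not know whether a different construction could make the upper bounds in
Corollary~\ref{cor:threshold} linear.

\end{document}
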